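\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[numbers]{natbib}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\op}{\mathrm{op}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\sig}{\mathrm{sig}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\tr}{\operatorname{tr}}

\title{Laplace deconvolution with a noisy kernel:\\ a short proof of the minimax rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Laplace deconvolution when both the output and the kernel are observed in Gaussian noise. Vareschi's thresholding estimator in the Laguerre basis adapts to the smoothness of the signal and to the ill-posedness of the kernel, and is minimax up to logarithmic factors. We give a short, self-contained proof of this result for the same estimator and the same classes. The noisy inverse operator is never expanded in a series. A single Gaussian change of variables controls its effect on each coefficient, and one argument covers both of Vareschi's algorithms. The lower bound follows from one explicit perturbation, which serves for both sources of noise.
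\end{abstract}

\section{Introduction}

Perfusion imaging and fluorescence spectroscopy both lead to the recovery of a function $f$ from noisy values of its causal convolution with a kernel $g$,
\begin{equation}\label{eq:volterra}
q(t)=\int_0^t g(t-\tau)f(\tau)\,d\tau,\qquad t\ge 0 .
\end{equation}
For a known kernel, \citet{APR} obtained adaptive minimax rates by estimating derivatives of $q$. \citet{CCPR} expanded \eqref{eq:volterra} in Laguerre functions, which yields a triangular Toeplitz system, and selected its size by penalization.

In applications the kernel is itself measured. Inverse problems with a noisy operator were studied by \citet{EK}, \citet{HR} and \citet{DHPV}. \citet{V} brought this approach to \eqref{eq:volterra}. His procedure discards the levels at which the noisy matrix has too large an inverse, and thresholds the remaining coefficients. His main result is that it is adaptive and minimax up to logarithms (Theorems 4.5 and 4.6 of \cite{V}; we rely throughout on the arXiv version and its numbering). Later, \citet{BPR} treated a version with spatial variables and a known kernel, and \citet{CM} a density model in which the matrix is estimated from a second sample.

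The upper bounds in \cite{V} use an entropy bound for random Toeplitz matrices, a second order expansion of the noisy inverse, and a splitting of the risk into many terms. The difficulty is that the kernel noise $b$ enters each coefficient through a scalar product $\langle b,u(b)\rangle$ in which the vector $u(b)$ depends on $b$.

In this paper we bound that scalar product directly. The derivative of $u$ is a Hankel matrix, and the test which the procedure applies to the operator keeps its trace and Hilbert--Schmidt norm small. A shift of $b$ along $u(b)$ then barely changes volumes, and the change of variables formula gives an exponential moment. The rest is a union bound and a deterministic inequality for hard thresholding.

The tools are classical. The change of variables is the finite dimensional form of the formula of \citet{Ramer}, whose consequences are developed by \citet{UZ}. The embedding of a Toeplitz matrix in a circulant is standard, and the analysis of thresholding goes back to \citet{DJ}. In the lower bound, the kernel with symbol $(1-z)^\nu$ is taken from \cite{V}, and the device of keeping $q$ fixed from \cite{HR,V}. Our lower bound has no logarithmic loss. We claim no priority for this feature, which appears in \cite{BPR} for known kernels with integer degree of ill-posedness. Our contribution is the proof, which uses no lemma from these works.

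\section{Discretization of the problem}

\subsection{Laguerre functions and Galerkin matrices}

The functions $\varphi_k(t)=e^{-t/2}L_k(t)$, where $L_k$ is the $k$-th Laguerre polynomial, form an orthonormal basis of $L^2(\R_+)$. We identify $f=\sum f_k\varphi_k$ with the power series $\sum f_kz^k$, so that $\|f\|^2=\sum f_k^2$. From now on, products and inverses are those of formal power series. The $k$-th coefficient of a series $a$ is written $a_k$ or $[a]_k$, and vectors of $\R^{\ell+1}$ are identified with polynomials of degree at most $\ell$.

The identity $\varphi_j*\varphi_k=\varphi_{j+k}-\varphi_{j+k+1}$ turns \eqref{eq:volterra} into
\[
q=\dot g f,\qquad \dot g=(1-z)g
\]
(see \cite[Lemma 1]{CCPR}). Let $T_\ell(a)=(a_{i-j})_{0\le i,j\le\ell}$, with $a_k=0$ for $k<0$. The Galerkin matrix at level $\ell$ is $K^\ell=T_\ell(\dot g)$. All kernels are assumed to lie in $L^2(\R_+)$ and to satisfy $g_0\neq0$. We put $\gamma=1/\dot g$.

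\subsection{Noise in the signal and in the operator}

We work in the sequence model for which the theorems of \cite{V} are proved. With $f^\ell=(f_0,\dots,f_\ell)$, the observations are
\begin{equation}\label{eq:model}
y^\ell=K^\ell f^\ell+\ep\,\xi_\ell\quad(\ell\ge0),\qquad \dot g_\de=\dot g+\de\, b .
\end{equation}
The $b_k$ are independent standard Gaussian variables, and $\xi_\ell\sim\mathcal N(0,\Omega_\ell)$ is independent of $b$. In the underlying regression problem, with $n$ observations of variance $\sigma^2$ on $[0,T_n]$, one has $\ep=\sigma\sqrt{T_n/n}$, and $\Omega_\ell$ reflects the design.

\begin{assumption}\label{as:design}
For every $\ell$ up to the maximal level $L$ of the procedure, $\|\Omega_\ell\|_\op\le\omega$.
\end{assumption}

We put $K_\de^\ell=T_\ell(\dot g_\de)$ and $\gamma_\de=1/\dot g_\de$, which exists almost surely. The results concern small noise, so we take $\ep,\de\in[0,1/e]$, not both zero. Expressions such as $\de|\log\de|$ are extended by continuity at $0$, and $1/0=\infty$. Set
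\[
\eta=\ep\sqrt{|\log\ep|}\vee\de|\log\de|,\qquad\text{so that}\qquad \ep\vee\de\le\eta<1 .
\]

\section{Regularity of the target function and of the kernel}

\subsection{Laguerre--Sobolev balls}

Let $\|f\|_{\W^s}^2=\sum_k(k+\frac12)^{2s}f_k^2$ and $\W^s(M)=\{f:\|f\|_{\W^s}\le M\}$. We always assume $s>1/2$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{eq:l1}
\sum_k|f_k|\le C_s\|f\|_{\W^s}.
\end{equation}

\subsection{Triangular Toeplitz matrices}

We use three seminorms on power series:
\[
|a|_\ell=\Big(\sum_{k\le\ell}a_k^2\Big)^{1/2},\qquad \|a\|_\ell=\|T_\ell(a)\|_\op,\qquad
\|T_\ell(a)\|_\HS=\Big(\sum_{k\le\ell}|a|_k^2\Big)^{1/2}.
\]
Let $N$ be any one of them. We have $T_\ell(aa')=T_\ell(a)T_\ell(a')$, and $T_\ell(z^k)$ has operator norm at most $1$. Therefore
\begin{equation}\label{eq:norms}
N(aa')\le\|a\|_\ell\,N(a'),\qquad |a|_\ell\le\|a\|_\ell\le\sum_{k\le\ell}|a_k|\le\sqrt{\ell+1}\,|a|_\ell .
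\end{equation}
By the triangle inequality,
\begin{equation}\label{eq:perturb}
\|h\|_\ell\le\tfrac12\quad\Longrightarrow\quad \tfrac12N(a)\le N\big(a(1+h)\big)\le\tfrac32N(a).
\end{equation}
Note also that $(K^\ell)^{-1}=T_\ell(\gamma)$ and $(K_\de^\ell)^{-1}=T_\ell(\gamma_\de)$.

\subsection{First algorithm and its rate of convergence}

For $\nu,Q\ge0$, let $\mathcal K_\nu(Q)$ be the class of kernels such that
\[
\|(K^\ell)^{-1}\|_\op\le Q(\ell\vee1)^\nu\qquad\text{for all }\ell\ge0 .
\]
The procedures of \cite{V} depend on positive constants $\lambda,\kappa,\tau_\sig,\tau_\op$. Put
\[
O_\ell=\kappa\,\de\sqrt{(\ell\vee1)\log(\ell\vee2)\,|\log\de|},\qquad
\theta=\tau_\sig\,\ep\sqrt{|\log\ep|}\vee\tau_\op\,\de|\log\de| .
\]
Level $\ell$ is retained on the event $A_\ell=\{\|\gamma_\de\|_\ell<1/O_\ell\}$. Given a maximal level $L$ and thresholds $S_\ell$, the estimator is
\begin{equation}\label{eq:estimator}
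\tilde f=\sum_{\ell\le L}\zeta_\ell\,\1_{\{|\zeta_\ell|>S_\ell\}}\,\varphi_\ell,\qquad
\zeta_\ell=\1_{A_\ell}\big[(K_\de^\ell)^{-1}y^\ell\big]_\ell .
\end{equation}
\textbf{Algorithm I} takes $L=\lambda\eta^{-1/(\nu+1)}$ and $S_\ell=(\ell\vee1)^\nu\theta$. Its output is denoted by $\tilde f^{\,\mathrm I}$.

\begin{theorem}[{\cite[Theorem 3.3]{V}}]\label{th:I}
Let $s>1/2$ and $M,\nu,Q\ge0$, and let Assumption \ref{as:design} hold. If $\kappa,\tau_\sig,\tau_\op$ are large enough, then
\[
\sup_{f\in\W^s(M),\ g\in\mathcal K_\nu(Q)}\big(\E\|\tilde f^{\,\mathrm I}-f\|^2\big)^{1/2}
\lesssim\Big(\ep\sqrt{|\log\ep|}\vee\de|\log\de|\Big)^{\frac{2s}{2(s+\nu)+1}} .
\]
\end{theorem}

Here and below, ``large enough'' refers to a bound depending only on $s,M,\nu,Q,\omega$. The constant implied by $\lesssim$ depends only on these quantities and on $\lambda,\kappa,\tau_\sig,\tau_\op$.

\section{Adaptation to the degree of ill-posedness}

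For $\nu>0$ and $Q=(Q_1,Q_2)$ with $Q_1,Q_2>0$, let $\mathcal G_\nu(Q)$ be the class of kernels such that, for all $\ell\ge0$,
\begin{equation}\label{eq:G}
|\gamma|_\ell^2\le Q_2(\ell\vee1)^{2\nu-1},\qquad \|T_\ell(\gamma)\|_\HS^2\ge Q_1(\ell\vee1)^{2\nu}.
\end{equation}
\textbf{Algorithm II} is \eqref{eq:estimator} with
\[
L=\lambda/\eta,\qquad S_\ell=\|(K_\de^\ell)^{-1}\|_\HS\,(\ell\vee1)^{-1/2}\,\theta\quad\text{on }A_\ell,
\]
and $S_\ell=\infty$ outside $A_\ell$. These formulas involve neither $s$ nor $\nu$. The output is denoted by $\tilde f^{\,\mathrm{II}}$. The next two statements together form the main result of \cite{V}.

\begin{theorem}[{\cite[Theorem 4.5]{V}}]\label{th:II}
Let $s>1/2$, $M\ge0$ and $\nu,Q_1,Q_2>0$, and let Assumption \ref{as:design} hold. If $\kappa,\tau_\sig,\tau_\op$ are large enough, then
\[
\sup_{f\in\W^s(M),\ g\in\mathcal G_\nu(Q)}\big(\E\|\tilde f^{\,\mathrm{II}}-f\|^2\big)^{1/2}
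\lesssim\Big(\ep\sqrt{|\log\ep|}\vee\de|\log\de|\Big)^{\frac{s}{s+\nu}} .
\]
\end{theorem}

A lower bound requires $M>0$ and a nondegenerate signal noise. The proof in \cite{V} is written for white noise. We allow the $\xi_\ell$ to be the initial segments of any Gaussian sequence $\xi$ with $\Omega_\ell\succeq\omega_0I$ for all $\ell$, where $\omega_0>0$.

\begin{theorem}[{cf.\ \cite[Theorem 4.6]{V}}]\label{th:lower}
Let $s>1/2$, $\nu>1/2$ and $M>0$, and let the noise be as just described. There is a constant $c_\nu$, depending only on $\nu$, such that if $Q_2\ge c_\nu Q_1>0$, then
\[
\inf_{\tilde f}\ \sup_{f\in\W^s(M),\ g\in\mathcal G_\nu(Q)}\E\|\tilde f-f\|\ \ge\ c\,(\ep\vee\de)^{\frac{s}{s+\nu}} .
\]
The infimum runs over all estimators based on \eqref{eq:model}, and $c>0$ depends only on $s,M,\nu,Q,\omega_0$.
\end{theorem}

This implies the bound $\de^{s/(s+\nu)}|\log\de|^{-1}\vee\ep^{s/(s+\nu)}|\log\ep|^{-1}$ stated in \cite{V}.

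\begin{remark}\rm
To control the remainder of its expansion, the proof of \cite[Lemma 6.4]{V} uses $\de\,\ell^{\nu+1/2}\log\ell\lesssim1$ at the retained levels. This is inferred from a lower bound on a Hilbert--Schmidt norm, whereas $A_\ell$ constrains the operator norm, and comparing the two norms loses a factor $\sqrt\ell$. The step is valid when $\|(K^\ell)^{-1}\|_\op$ is of order $\ell^\nu$, but this is not among the hypotheses \eqref{eq:G}. The proof below has no remainder term and needs no such condition.
\end{remark}

\section{Proofs}

\subsection{Preliminary lemmas}

In both lemmas $d=\ell+1$, and $b=(b_0,\dots,b_\ell)$ is a standard Gaussian vector of $\R^d$. The Euclidean norm is written $|\cdot|$.

\begin{lemma}\label{lem:circ}
For all $t>0$, $\ \PP\big(\|b\|_\ell\ge t\sqrt d\big)\le8d\,e^{-t^2/4}$.
\end{lemma}

\begin{proof}
$T_\ell(b)$ is a corner of the circulant matrix of size $2d$ with first column $(b,0)$. That matrix is normal, with eigenvalues $\sum_kb_ke^{i\pi jk/d}$ for $0\le j<2d$. Their real and imaginary parts are $4d$ centred Gaussian variables of variance at most $d$. Each exceeds $t\sqrt{d/2}$ in absolute value with probability at most $2e^{-t^2/4}$.
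\end{proof}

\begin{lemma}\label{lem:shift}
Let $D\subset\R^d$ be open, and let $v:D\to\R^d$ be a $\frac12$-Lipschitz map of class $C^1$ with symmetric Jacobian matrix $v'$. If $|v|$, $|\tr v'|$ and $\|v'\|_\HS$ are at most $\frac12$ on $D$, then
\[
\E\big[\1_D(b)\,e^{|\langle b,v(b)\rangle|}\big]\le5 .
\]
\end{lemma}

\begin{proof}
The map $x\mapsto x-v(x)$ is injective on $D$. The eigenvalues $\mu_i$ of $v'(x)$ lie in $[-\frac12,\frac12]$, where $1-\mu\ge e^{-\mu-\mu^2}$. Hence $\det(I-v')\ge\exp(-\tr v'-\|v'\|_\HS^2)\ge e^{-3/4}$. The standard Gaussian density $p$ satisfies $p(x-v)=p(x)e^{\langle x,v\rangle-|v|^2/2}$. A change of variables therefore gives
\[
1\ \ge\ \int_Dp\big(x-v(x)\big)\det\big(I-v'(x)\big)\,dx\ \ge\ e^{-7/8}\,\E\big[\1_D(b)\,e^{\langle b,v(b)\rangle}\big].
\]
Add the same inequality for $-v$, and note that $2e^{7/8}<5$.
\end{proof}

\subsection{Proof of Theorems \ref{th:I} and \ref{th:II}}

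Put $\alpha=\nu$ for Algorithm I and $\alpha=\nu-\frac12$ for Algorithm II. Since $\gamma_0\ne0$, the first condition in \eqref{eq:G} forces $\nu\ge\frac12$, so $\alpha\ge0$ in both cases. Both theorems assert that
\begin{equation}\label{eq:goal}
\E\|\tilde f-f\|^2\lesssim\eta^{2s/(s+\alpha+1/2)} .
\end{equation}
In this proof, $c$ and $C$ denote positive constants that depend only on $s,M,\nu,Q,\omega$ and may change from line to line. We take $\kappa\ge27$.

Fix $\ell\le L$ and put $d=\ell+1$. In both cases $\lambda\eta^{-1/(\alpha+1)}\le L\le\lambda/\eta$, so $d\lesssim1/\eta\le1/\de$. The definitions and \eqref{eq:l1}--\eqref{eq:norms} give
\begin{equation}\label{eq:basic}
\|f\|_\ell\le C,\qquad|\gamma|_\ell\le Cd^\alpha,\qquad
\de\sqrt d\le\tfrac\kappa2\,\de\sqrt{d|\log\de|}\le O_\ell\lesssim\eta\sqrt d .
\end{equation}
Consider the events
\[
A=A_\ell,\qquad B=\{\de\|b\|_\ell<O_\ell/2\},\qquad D=A\cap B .
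\]
If $\de=0$, we take $B$ to be the sure event. If a noise level is zero, the corresponding terms below are omitted.

Multiplying $\dot g_\de=\dot g+\de b$ by $\gamma\gamma_\de$, we obtain
\begin{equation}\label{eq:resolvent}
\gamma_\de=\gamma\,(1-\de b\gamma_\de),\qquad\gamma=\gamma_\de\,(1+\de b\gamma).
\end{equation}
On $D$ we have $\|\de b\gamma_\de\|_\ell\le\frac12$. By \eqref{eq:perturb}, each of the three seminorms of $\gamma_\de$ is then within a factor $2$ of that of $\gamma$. For Algorithm II, \eqref{eq:G} shows that $\|T_\ell(\gamma)\|_\HS$ lies between $cd^\nu$ and $Cd^\nu$. Thus, for both algorithms,
\begin{equation}\label{eq:onD}
|\gamma_\de|_\ell\le Cd^\alpha,\qquad c\,d^\alpha\theta\le S_\ell\le C\,d^\alpha\theta\qquad\text{on }D .
\end{equation}
Finally, $y^\ell$ agrees with $\dot g_\de f+\ep\xi_\ell-\de bf$ up to degree $\ell$. So on $A$,
\[
\Delta:=\zeta_\ell-f_\ell=\ep U-\de V,\qquad U=[\gamma_\de\,\xi_\ell]_\ell,\qquad V=[f\gamma_\de\, b]_\ell .
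\]

\medskip\noindent$\bullet$ \textbf{Exponential moments.} We claim that
\begin{equation}\label{eq:exp}
\E\big[\1_D\,e^{cU^2/d^{2\alpha}}\big]\le2,\qquad\E\big[\1_D\,e^{c|V|/d^\alpha}\big]\le5 .
\end{equation}
Given $b$, the variable $U$ is centred Gaussian with variance at most $\omega|\gamma_\de|_\ell^2$. The first bound thus follows from \eqref{eq:onD}.

For the second, view $D$ as an open set of values $x\in\R^d$ of $(b_0,\dots,b_\ell)$, and write $\gamma^x=1/(\dot g+\de x)$. Then $V=\langle b,u(b)\rangle$, where $u$ is the smooth map
\[
u_k(x)=[f\gamma^x]_{\ell-k},\qquad0\le k\le\ell .
\]
By \eqref{eq:basic} and \eqref{eq:onD}, $|u(x)|=|f\gamma^x|_\ell\le R:=Cd^\alpha$ on $D$. For $x,x'\in D$ we have the identity
\[
f\gamma^x-f\gamma^{x'}=-w\,(x-x'),\qquad w=\de f\gamma^x\gamma^{x'} .
\]
The operator test $\|\gamma^{x'}\|_\ell<1/O_\ell\le1/(\de\sqrt d)$ gives
\[
\|w\|_\ell\le\sqrt d\,|w|_\ell\le\de\sqrt d\,\|\gamma^{x'}\|_\ell\,|f\gamma^x|_\ell\le R .
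\]
Hence $u$ is $R$-Lipschitz on $D$. Letting $x'\to x$ in the identity, we find $\partial_ju_k=-w_{\ell-j-k}$, where now $w=\de f(\gamma^x)^2$. This matrix is symmetric. Each of its rows, and also its diagonal, contains each of $-w_0,\dots,-w_\ell$ at most once, the other entries being zero. So both $\|u'\|_\HS$ and $|\tr u'|$ are at most $\sqrt d\,|w|_\ell\le R$. Lemma \ref{lem:shift} with $v=u/(2R)$ proves the claim.

\medskip\noindent$\bullet$ \textbf{Risk on $D$.} The error $|\tilde f_\ell-f_\ell|$ equals $|\Delta|$ if $|\zeta_\ell|>S_\ell$, and $|f_\ell|$ otherwise. If $|\Delta|\le S_\ell/2$, it is at most $|f_\ell|\wedge\frac32S_\ell$ in either case. If $|\Delta|>S_\ell/2$, it is at most $S_\ell+|\Delta|\le3|\Delta|$, and the larger of $\ep|U|$ and $\de|V|$ is at least $|\Delta|/2$. Hence
\[
(\tilde f_\ell-f_\ell)^2\le f_\ell^2\wedge\tfrac94S_\ell^2
+36\,\ep^2U^2\,\1_{\{\ep|U|>S_\ell/4\}}+36\,\de^2V^2\,\1_{\{\de|V|>S_\ell/4\}} .
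\]
By \eqref{eq:onD}, on $D$ the two indicators vanish unless, respectively,
\[
U^2/d^{2\alpha}>c\,\tau_\sig^2|\log\ep|,\qquad |V|/d^\alpha>c\,\tau_\op|\log\de| .
\]
Now use \eqref{eq:exp} and the inequality $x^p\1_{\{x>t\}}\le Ce^{x-t/2}$, valid for $x\ge0$ and $p=1,2$. The last two terms have expectation on $D$ at most $Cd^{2\alpha}(\ep^{c\tau_\sig^2}+\de^{c\tau_\op})$. Take $\tau_\sig$ and $\tau_\op$ so large that both exponents exceed $2\alpha+3$. Since $d\lesssim1/\eta$, we get
\begin{equation}\label{eq:good}
\E\big[\1_D(\tilde f_\ell-f_\ell)^2\big]\lesssim\big(f_\ell^2\wedge d^{2\alpha}\eta^2\big)+\eta^3 .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Risk outside $B$.} Lemma \ref{lem:circ} and \eqref{eq:basic} give $\PP(B^c)\le8d\,\de^{\kappa^2/64}\lesssim\de^{10}$. On $A$ we have $|\gamma_\de|_\ell\le1/(\de\sqrt d)$, and therefore
\[
|\tilde f_\ell-f_\ell|\le|f_\ell|+\1_A|\Delta|\le C+\frac{|\xi_\ell|+C|b|_\ell}{\de\sqrt d}.
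\]
The fourth moment of the right side is at most $C\de^{-4}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:bad}
\E\big[\1_{B^c}(\tilde f_\ell-f_\ell)^2\big]\lesssim\de^{-2}\de^5\le\eta^3 .
\end{equation}

\medskip\noindent$\bullet$ \textbf{Summation.} On the remaining event $B\setminus A$, the squared error is $f_\ell^2$. We check that this event is null at low levels. Let $m=c_0\,\eta^{-1/(s+\alpha+1/2)}$ with $0<c_0\le\lambda$. As $s>\frac12$, we have $m\le c_0\,\eta^{-1/(\alpha+1)}\le L$. For $d\le m$, \eqref{eq:norms} and \eqref{eq:basic} give
\[
O_\ell\|\gamma\|_\ell\lesssim\eta\,d^{\alpha+1}\le c_0^{\alpha+1}.
\]
Fix $c_0$ so small that $O_\ell\|\gamma\|_\ell<\frac12$ at these levels. Then $\|\de b\gamma\|_\ell\le\frac12$ on $B$. By \eqref{eq:perturb} and the second identity in \eqref{eq:resolvent}, $\|\gamma_\de\|_\ell\le2\|\gamma\|_\ell<1/O_\ell$ on $B$. Thus $B\subset A$ almost surely when $d\le m$.

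We now add \eqref{eq:good}, \eqref{eq:bad} and the contribution of $B\setminus A$ over $\ell\le L$, together with $f_\ell^2$ for $\ell>L$:
\[
\E\|\tilde f-f\|^2\lesssim\sum_{\ell+1\le m}(\ell+1)^{2\alpha}\eta^2+\sum_{\ell+1>m}f_\ell^2+(L+1)\eta^3
\lesssim m^{2\alpha+1}\eta^2+m^{-2s}+\eta^2 .
\]
By the choice of $m$, this is \eqref{eq:goal}. \qed

\subsection{Proof of Theorem \ref{th:lower}}

The sequence $\xi$ has the law of $\sqrt{\omega_0}$ times a white noise plus an independent Gaussian sequence. Adding independent noise cannot increase a total variation distance, so in the two-point argument below we may assume $\Omega_\ell=\omega_0I$.

We write $\asymp$ for equality up to positive factors depending only on $s,\nu$ and the exponent $p$ below. For $p>0$, the $k$-th coefficient of $(1-z)^{-p}$ is
\begin{equation}\label{eq:binom}
\frac{\Gamma(k+p)}{\Gamma(p)\,k!}\asymp(k+1)^{p-1}.
\end{equation}

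\medskip\noindent$\bullet$ \textbf{The kernels.} By \eqref{eq:binom} and $\nu>\frac12$, the series $(1-z)^{-\nu}$ satisfies \eqref{eq:G} with some constants $(a_1,a_2)$ in place of $(Q_1,Q_2)$, depending only on $\nu$. Put
\[
c_\nu=9a_2/a_1,\qquad\beta=2\sqrt{Q_1/a_1},\qquad\dot g^0=\beta^{-1}(1-z)^\nu .
\]
Let $\psi$ be any real series with $\sum|\psi_k|\le\frac12$. By \eqref{eq:perturb}, the series $\beta(1-z)^{-\nu}(1+\psi)$ satisfies \eqref{eq:G} with constants $\beta^2a_1/4=Q_1$ and $9\beta^2a_2/4=c_\nu Q_1\le Q_2$. The corresponding kernel is $\beta^{-1}(1-z)^{\nu-1}/(1+\psi)$. It has square summable coefficients, because $\nu>\frac12$ and $|1+\psi|\ge\frac12$ on the unit disc. So $\dot g^0$ and $\dot g^0/(1+\psi)$ both come from kernels in $\mathcal G_\nu(Q)$.

\medskip\noindent$\bullet$ \textbf{The perturbation.} Put $\rho=\ep\vee\de$, $m=\rho^{-1/(s+\nu)}>1$ and $r=1-1/m$. For a small constant $c_1>0$, let
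\[
\psi(z)=\frac{c_1\,\rho\,m^{-1/2}}{(1-rz)^{\nu+1}} .
\]
By \eqref{eq:binom}, $\psi_k\asymp c_1\rho\,m^{-1/2}(k+1)^\nu r^k$, and $\sum_k(k+1)^pr^{2k}\asymp(1-r^2)^{-p-1}\asymp m^{p+1}$ for $p\ge0$. Hence
\begin{equation}\label{eq:size}
\|\psi\|\asymp c_1\rho\,m^\nu=c_1\rho^{s/(s+\nu)},\qquad\|\psi\|_{\W^s}\asymp c_1\rho\,m^{s+\nu}=c_1 .
\end{equation}
On the unit circle, $|1-z|\le|1-rz|+(1-r)\le2|1-rz|$. Parseval's identity then gives
\begin{equation}\label{eq:image}
\|(1-z)^\nu\psi\|\le2^\nu c_1\rho\,m^{-1/2}\,\|(1-rz)^{-1}\|\le2^\nu c_1\rho .
\end{equation}
By \eqref{eq:size} and \eqref{eq:l1}, for $c_1$ small we have $\|\psi\|_{\W^s}\le1$ and $\sum|\psi_k|\le\frac12$. In particular, the series $f^0=M/2$ and $f^1=(M/2)(1+\psi)$ belong to $\W^s(M)$.

\medskip\noindent$\bullet$ \textbf{The two hypotheses.} Let $\PP_i$ be the law of the observations under $(f^i,\dot g^i)$, for $i=0,1$, where $\dot g^1$ is chosen as follows.
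\begin{itemize}
\item[(i)] If $\ep\ge\de$, take $\dot g^1=\dot g^0$. Only the mean of $y$ changes, by $(M/2)\dot g^0\psi$.
\item[(ii)] If $\de>\ep$, take $\dot g^1=\dot g^0/(1+\psi)$, so that $\dot g^1f^1=\dot g^0f^0$. Only the mean of $\dot g_\de$ changes, by $-\dot g^0\psi/(1+\psi)$, whose norm is at most $2\|\dot g^0\psi\|$.
\end{itemize}
By \eqref{eq:image}, for $c_1$ small the norm of the shift is at most the relevant noise level, which is $\sqrt{\omega_0}\,\ep$ in case (i) and $\de$ in case (ii). The Kullback--Leibler divergence between $\PP_0$ and $\PP_1$ is then at most $\frac12$. By Pinsker's inequality, so is their total variation distance. For every estimator $\tilde f$, the triangle inequality now yields
\[
\E_0\|\tilde f-f^0\|+\E_1\|\tilde f-f^1\|\ \ge\ \|f^1-f^0\|\int d\PP_0\wedge d\PP_1\ \ge\ \frac M4\,\|\psi\| ,
\]
and \eqref{eq:size} concludes the proof. \qed

\end{document}
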